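\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathfrak A}
\newcommand{\TT}{\overline{\mathcal T}}
\newcommand{\FF}{\overline{\mathcal F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\title[Orthoscalar representations of algebras]{Orthoscalar representations of finite-dimensional algebras in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quivers of finite orthoscalar type correspond to Dynkin graphs. For extended Dynkin graphs, the irreducible orthoscalar representations with a given character are finite-dimensional and depend on at most one complex parameter. We extend this theory to every finite-dimensional algebra given by a quiver with relations, allowing Hilbert spaces of any dimension and real characters.

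The $C^*$-algebra of a character is finite-dimensional if and only if the character lies in the $g$-vector fan. Thus finite orthoscalar type coincides with $\tau$-tilting finiteness. For a tame character, in particular for every rational character of a tame algebra, all irreducible representations have bounded finite dimension and depend on at most one parameter. Every algebra of infinite orthoscalar type has a continuum of irreducible representations with the same character and the same, possibly infinite, dimension.
\end{abstract}

\maketitle

\section*{Introduction}

The transfer of quiver theory to Hilbert spaces began with \cite{KR}, where Kruglyak and Roiter introduced locally scalar (orthoscalar) representations and obtained the analogue of Gabriel's theorem. Roiter, Kruglyak and Nazarova \cite{RKN} described the finite-dimensional orthoscalar representations of extended Dynkin graphs. Among star-shaped graphs, exactly the Dynkin and extended Dynkin graphs have no infinite-dimensional irreducible representations \cite{Os,AOS}. These works rely on Coxeter functors and on computations for individual graphs, which are not available for general quivers with relations.

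In finite dimensions, King's theorem \cite{Ki} identifies irreducible orthoscalar representations with stable modules, also in the presence of relations (see \cite{WY}). Stable modules are in turn related to the $g$-vector fan of $\tau$-tilting theory \cite{BST,As}. This says nothing directly about infinite-dimensional representations, which need not carry a trace. The $C^*$-algebras governing them appear in \cite{HKKP}.

Here we treat an arbitrary finite-dimensional algebra. We find all characters that admit a nonzero representation, and all algebras of finite orthoscalar type (Theorem 1 and Corollary 1). We show that the behaviour known for extended Dynkin graphs occurs for every tame character of every algebra (Theorem 2). The main point there is to exclude infinite-dimensional irreducible representations. Finally, we prove the second Brauer--Thrall statement for orthoscalar representations (Theorem 3), using in one case a theorem of Mousavand and Paquette \cite{MP}. Its version with finite dimensions is an open conjecture, which we do not settle (see Remark 1).

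\section{Orthoscalar representations and stable modules}

We first fix the terminology. Let $Q$ be a finite quiver with vertices $1,\dots,n$, an arrow $a$ going from $t_a$ to $h_a$. Loops, cycles and multiple arrows are allowed. Let $\Lambda=\C Q/I$ with $I$ admissible, and let $e_i$ be the trivial paths. Modules are finite-dimensional left modules unless the contrary is stated.

A \emph{representation} $T$ consists of a Hilbert space $H=\bigoplus H_i$ and bounded operators $T_a:H_{t_a}\to H_{h_a}$ satisfying the relations $I$. It is \emph{orthoscalar with character} $\theta\in\R^n$ if
\begin{equation}\label{os}
 \sum_{t_a=i}T_a^*T_a-\sum_{h_a=i}T_aT_a^*=\theta_i\,1_{H_i},\qquad i=1,\dots,n.
\end{equation}
For a separated quiver this is the definition of \cite{RKN}, with the sign of the character changed at the sinks. A closed subspace is \emph{reducing} if it is invariant under all $e_i,T_a,T_a^*$. A nonzero $T$ is \emph{irreducible} if $0$ and $H$ are its only reducing subspaces. Representations are counted up to unitary equivalence.

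The transposed operators on the dual space form an orthoscalar representation of $\Lambda^{\rm op}$ with character $-\theta$. The word ``dually'' will refer to this operation.

Following \cite{RKN}, we call $\Lambda$ \emph{orthoscalarly finite} if three conditions hold: every orthoscalar representation is an orthogonal sum of finite-dimensional ones; the dimensions of the irreducible ones are bounded; and finitely many irreducible ones have any given dimension and character.

For a module $M$ put $\theta(M)=\sum\theta_i\dim e_iM$. We also call $\theta$ a \emph{weight}. Let $\TT_\theta$ be the class of modules with $\theta\ge0$ on all quotients, and $\FF_\theta$ the class with $\theta\le0$ on all submodules. A module $M\ne0$ is \emph{$\theta$-stable} if $\theta(M)=0$ and $\theta<0$ on its proper nonzero submodules. The modules of $\TT_\theta\cap\FF_\theta$ are \emph{$\theta$-semistable}. They form an abelian category whose simple objects are the $\theta$-stable modules.

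The \emph{slope} of $M\neq0$ is $\varepsilon=\theta(M)/\dim M$. The module is \emph{slope-stable} if it is stable for $\theta-\varepsilon\mathbf 1$, where $\mathbf 1=(1,\dots,1)$. By the Harder--Narasimhan and Jordan--H\"older theorems, a module in $\TT_\theta$ (in $\FF_\theta$) has a filtration with slope-stable factors of slope $\ge0$ (of slope $\le0$).

We use Hilbert space ultraproducts along a free ultrafilter on $\mathbb N$, and write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{lem}\label{basic}
Let $T$ be orthoscalar with character $\theta$.
\begin{enumerate}
\item Every finite-dimensional submodule $M\subset H$ has $\theta(M)\le0$, with equality if and only if $M$ is reducing.
\item The norms $\|T_a\|$ are bounded uniformly in $T$ when $\theta$ ranges over a bounded set.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $P$ be the orthogonal projection onto $M$. Compressing \eqref{os} to $M$ and taking the trace gives $\theta(M)=-\sum_a\|PT_a(1-P)\|_2^2$.

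(b) Otherwise take a sequence with $\max_a\|T_a\|\to\infty$, rescale to make this maximum $1$, and form the ultraproduct. We get operators $T_a$, not all zero, whose sufficiently long products vanish, and such that $\sum\|T_av\|^2=\sum\|T_a^*v\|^2$ for all $v$. Their common kernel is therefore reducing. Its orthogonal complement is nonzero and invariant, so by nilpotency it meets the common kernel. This is impossible.
\end{proof}

By (b), there is a separable unital $C^*$-algebra $\A_\theta$, possibly zero, whose representations are the orthoscalar representations with character $\theta$. (For acyclic $Q$ see \cite[Proposition 5.4]{HKKP}.) Also, an ultraproduct of orthoscalar representations whose characters tend to $\theta$ is orthoscalar with character $\theta$.

The next identity is a Bochner-type formula. A linear map is \emph{graded} if it commutes with the $e_i$.

\begin{lem}\label{boch}
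Let $T$ and $S$ be orthoscalar with characters $\theta$ and $\theta-\varepsilon\mathbf 1$, and let $\dim S<\infty$. For every graded map $\varphi:S\to H$,
$$
 \sum_a\|T_a\varphi-\varphi S_a\|_2^2
 =\sum_a\|T_a^*\varphi-\varphi S_a^*\|_2^2+\varepsilon\|\varphi\|_2^2 .
$$
\end{lem}

\begin{proof}
Expand the squares. The mixed terms of the two sums are equal. So the difference of the sums is
$\sum_a\tr(\varphi^*[T_a^*,T_a]\varphi)-\sum_a\tr(\varphi[S_a^*,S_a]\varphi^*)$, and \eqref{os} applies.
\end{proof}

By King's theorem \cite{Ki} (see \cite{AG} for real weights), every $\theta$-stable module has an inner product satisfying \eqref{os}. Combining this with Lemma \ref{basic}(a) and Lemma \ref{boch} for $\varepsilon=0$, we see that \emph{the finite-dimensional irreducible representations with character $\theta$ correspond bijectively to the isomorphism classes of $\theta$-stable modules} (compare \cite[Theorem 1]{RKN}). The inner product on a stable module is unique up to a scalar.

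\section{Orthoscalar representations whose characters are rigid weights}

In a \emph{matrix} $f$ over $\Lambda$, the rows and columns are labelled by vertices, and an entry with row label $j$ and column label $i$ lies in $e_j\Lambda e_i$. For any module $V$, of any dimension, $f$ defines a map
$$f(V):\bigoplus_{\rm columns}e_iV\longrightarrow\bigoplus_{\rm rows}e_jV.$$
The \emph{weight} of $f$ has as its $i$-th coordinate the number of columns labelled $i$ minus the number of rows labelled $i$. Its value on a module $V$ is $\dim\ker f(V)-\dim\coker f(V)$.

Let $M_f$ be the quotient of $\bigoplus_{\rm columns}\Lambda e_i$ by the submodule generated by the rows of $f$. Let $L_f$ be the quotient of the right module $\bigoplus_{\rm rows}e_j\Lambda$ by the submodule generated by the columns of $f$, and let $N_f$ be its linear dual. For a module $V$,
$$
 \ker f(V)=\Hom(M_f,V),\qquad (\coker f(V))^*=\Hom(V,N_f).
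$$
The $E$-invariant of Derksen and Fei \cite{DF} is the dimension of
$$E(f,f')=\coker f(M_{f'})=\Hom(M_{f'},N_f)^*.$$
Thus $E(f,f')=0$ means that every matrix $h$ with the row labels of $f$ and the column labels of $f'$ can be written as
\begin{equation}\label{E}
 h=fp+qf'
\end{equation}
with matrices $p,q$ over $\Lambda$.

We call $\theta\in\R^n$ \emph{tame} if there are block diagonal matrices $f=\bigoplus f^{(j)}$ and $f'=\bigoplus f'^{(j)}$ such that $f^{(j)}$ and $f'^{(j)}$ have the same labels, hence the same weight $g_j$, and
\begin{equation}\label{tame}
 E(f,f')=0,\qquad \theta=\sum_j c_jg_j,\quad c_j>0 .
\end{equation}
We call $\theta$ \emph{rigid} if one can take $f'=f$. A matrix with $E(f,f)=0$ is a two-term presilting complex. The weights of its indecomposable summands span a cone, and these cones form the \emph{$g$-vector fan}. So the rigid weights are exactly the points of the fan. The interiors of the $n$-dimensional cones are called \emph{chambers}.

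We need the following known facts.

\smallskip
(F1) \cite[Proposition 3.13, Theorem 3.14]{BST}, based on \cite{Ja}. Let $\theta$ lie in the relative interior of the cone of $f$, and let this cone have dimension $r$. Then the $\theta$-semistable modules are those $V$ for which $f(V)$ is invertible. Their category is equivalent to the module category of a finite-dimensional algebra with $n-r$ simple modules.

(F2) \cite[Theorem 3.17]{As}. Consider the closure of the set of weights $x$ for which an $x$-stable module exists. The connected components of its complement are the chambers.

(F3) \cite[Theorem 4.7]{As}, \cite{DIJ}. All weights are rigid if and only if $\Lambda$ is $\tau$-tilting finite. This holds if and only if there are finitely many Schur modules (bricks).

(F4) \cite{SV,AI}. If $g$ is an integral weight and $V$ is $g$-semistable, then $h(V)$ is invertible for some matrix $h$ whose weight is a positive multiple of $g$.

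\begin{thm}\label{T1}
The algebra $\A_\theta$ is finite-dimensional if and only if $\theta$ is rigid. If $\theta$ lies in the relative interior of an $r$-dimensional cone of the fan, then there are exactly $n-r$ irreducible orthoscalar representations with character $\theta$. They are finite-dimensional, and every orthoscalar representation with this character is an orthogonal sum of their copies.
\end{thm}

We prepare the proof with four lemmas. The first three will be used again in Section 3.

\begin{lem}\label{closed}
Let $T$ be orthoscalar with character $\theta$, and let $h$ be a matrix over $\Lambda$. If $h(C)$ is injective for all $C\in\FF_\theta$, then $h(T)$ is bounded below. If $h(B)$ is surjective for all $B\in\TT_\theta$, then $h(T)$ is surjective.
\end{lem}

\begin{proof}
If $h(T)$ is not bounded below, then $h$ annihilates a nonzero vector in the ultrapower of $T$. The components of this vector generate a finite-dimensional submodule $C$. It lies in $\FF_\theta$ by Lemma \ref{basic}(a), and $h(C)$ is not injective. The second assertion is dual.
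\end{proof}

Given \eqref{tame}, put $f_\lambda=(1-\lambda)f+\lambda f'$, $M_\lambda=M_{f_\lambda}$ and $N_\lambda=N_{f_\lambda}$. The condition $E(f_\lambda,f_\mu)=0$ defines a Zariski open subset of $\C^2$ containing $(0,1)$. ``Almost all'' will mean all but finitely many.

\begin{lem}\label{pencil}
Assume \eqref{tame}.
\begin{enumerate}
\item For almost all $\lambda$ we have $M_\lambda\in\TT_{g_j}$ and $N_\lambda\in\FF_{g_j}$ for every $j$. Hence $M_\lambda\in\TT_\theta$ and $N_\lambda\in\FF_\theta$.
\item If $B\in\TT_\theta$, then $f_\lambda(B)$ is surjective for almost all $\lambda$. If $C\in\FF_\theta$, then $f_\lambda(C)$ is injective for almost all $\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For almost all $\lambda$ we have $E(f,f_\lambda)=E(f_\lambda,f')=0$. Then every block of $f$ is surjective on $M_\lambda$ and on its quotients, and every block of $f'$ is injective on $N_\lambda$ and on its submodules.

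(b) Surjectivity is preserved by extensions, so let $B$ be slope-stable of slope $\ge0$. If the assertion fails, then $f_\lambda(B)$ is never surjective, and there is a nonzero map $B\to N_\lambda$ for each $\lambda$. For almost all $\lambda$ its image has $\theta\le0$ by (a). This forces the map to be injective and $\theta(B)=0$. Then $g_j(B)\le0$ for all $j$, and so $g_j(B)=0$ for all $j$.

Thus $f_\mu(B)$ is a singular square matrix for every $\mu$, and there is a nonzero map $M_\mu\to B$. For almost all $\mu$ it is surjective, since its image has $\theta\ge0$. Hence $\Hom(M_\mu,N_\lambda)\ne0$ for almost all $\lambda$ and almost all $\mu$, a contradiction. The second assertion is dual.
\end{proof}

\begin{lem}\label{K}
Assume \eqref{tame}, and let $V$ be a $\Lambda$-module of any dimension. Suppose that $f_\lambda(V)$ is invertible for all $\lambda$ in an infinite set $\Sigma\subset\C$, and that the entries of these inverses span a finite-dimensional space of operators on $V$.

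Then, for a suitable infinite subset of $\Sigma$, these entries and the image of $\Lambda$ generate a finite-dimensional algebra $K$. Every finite-dimensional $K$-submodule $M\subset V$ has $\theta(M)=0$.
\end{lem}

\begin{proof}
For $\Sigma'\subset\Sigma$ let $K(\Sigma')$ be the span of the image of $\Lambda$ and of the spaces $\Lambda z\Lambda$, where $z$ is an entry of $f_\lambda(V)^{-1}$ with $\lambda\in\Sigma'$. Replace $\Sigma$ by an infinite subset for which this finite-dimensional space is smallest. Then $K(\Sigma')=K(\Sigma)=:K$ for every infinite $\Sigma'\subset\Sigma$.

After discarding finitely many points, we may assume that for each $\lambda\in\Sigma$ we have $E(f_\lambda,f_\mu)=0$ for almost all $\mu$. For such a pair, \eqref{E} gives on $V$
$$
 f_\lambda^{-1}hf_\mu^{-1}=pf_\mu^{-1}+f_\lambda^{-1}q .
$$
Take $h$ with a single nonzero entry. We obtain $z\Lambda z'\subset K$ for all entries $z$ of $f_\lambda^{-1}$ and $z'$ of $f_\mu^{-1}$. Since the admissible $\mu$ suffice to span $K$, we have $zK\subset K$. So $K$ is an algebra.

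On a $K$-submodule $M$ every block of $f_\lambda$ is invertible. Hence $g_j(M)=0$ for all $j$.
\end{proof}

\begin{lem}\label{seq}
If $\theta$ is not rigid, then there are weights $x_k\to\theta$, with all coordinates of $x_k-\theta$ positive, and $x_k$-stable modules $C_k$.
\end{lem}

\begin{proof}
Otherwise some open cube $\{x:\theta_i<x_i<\theta_i+\delta\}$ contains no weight having a stable module. By (F2) the cube lies in a chamber. Then $\theta$ lies in the closure of that chamber, which is a cone of the fan.
\end{proof}

Let $R(\theta)$ be the smallest rational subspace of $\R^n$ containing $\theta$. If $\theta(S)=0$, then all weights in $R(\theta)$ vanish on $S$. Consequently,
\begin{equation}\label{near}
 \text{a $\theta$-stable module is $x$-stable for all $x\in R(\theta)$ close to $\theta$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
a) Let $\theta$ be rigid, so that $f_\lambda=f$, and let $T$ have character $\theta$. By Lemmas \ref{pencil}(b) and \ref{closed}, $f(T)$ is invertible. By Lemmas \ref{K} and \ref{basic}(a), every vector $v$ lies in a finite-dimensional reducing subspace $Kv$. Hence $T$ is an orthogonal sum of finite-dimensional irreducible representations. By (F1) there are $n-r$ of these, so $\A_\theta$ is finite-dimensional.

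b) Let $\A_\theta$ be finite-dimensional, and let $S$ be the sum of its irreducible representations. By \eqref{near}, $\theta$ is a positive combination of integral weights for which $S$ is semistable. By (F4) we may take them to be the weights of matrices $h_j$ with $h_j(S)$ invertible. Since $S$ is a faithful representation of $\A_\theta$, each $h_j$ is invertible in every orthoscalar representation with character $\theta$.

Suppose that $\theta$ is not rigid. Take the modules $C_k$ of Lemma \ref{seq}, with their orthoscalar inner products. We have $\theta(C_k)<0$. So, along a subsequence, some fixed $h_j$ has nonzero weight on $C_k$, and $h_j(C_k)$ has a kernel or a cokernel. Then $h_j$ is not invertible in the ultraproduct of the $C_k$. This ultraproduct has character $\theta$, a contradiction.
\end{proof}

\begin{cor}\label{C1}
\leavevmode
\begin{enumerate}
\item A nonzero orthoscalar representation with character $\theta$ exists if and only if $\theta$ lies in no chamber. Equivalently, $\theta$ is a limit of characters of nonzero finite-dimensional orthoscalar representations.
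\item $\Lambda$ is orthoscalarly finite if and only if it is $\tau$-tilting finite.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Theorem \ref{T1} and (F2). If $\Lambda$ is orthoscalarly finite, then every $\A_\theta$ is finite-dimensional, so all weights are rigid. Conversely, suppose all weights are rigid. Then Theorem \ref{T1} applies to every character, and the dimensions are bounded by (F3), because stable modules are bricks.
\end{proof}

\section{Orthoscalar representations whose characters are tame weights}

Over an algebra of tame representation type every integral weight is tame \cite{PY,Pf}, and hence so is every rational weight. Wild algebras can also have tame weights that are not rigid. The following theorem covers all these cases.

\begin{thm}\label{T2}
Let $\theta$ be a tame weight of $\Lambda$. Then every irreducible orthoscalar representation with character $\theta$ is finite-dimensional, and their dimensions are bounded.

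They depend on at most one complex parameter: with finitely many exceptions, they are quotients of modules $M_\lambda\in\TT_\theta$, and each such $M_\lambda$ has finitely many of them as quotients. If $\theta$ is not rigid, there is a continuum of them.
\end{thm}

We shall show that in a sufficiently large irreducible representation the pencil $f_\lambda$ has an inverse depending algebraically on $\lambda$, so that Lemma \ref{K} applies.

Fix the data \eqref{tame} and an integer $D\ge1$ bounding the dimensions of $\bigoplus_{\rm columns}\Lambda e_i$ and $\bigoplus_{\rm rows}e_j\Lambda$ for $f$. Consider the path $*$-algebra generated by the $e_i,a,a^*$. Let $J$ be the $*$-ideal of those elements that vanish in all its $*$-representations of dimension $\le D$.

\emph{In Lemmas \ref{hardy}--\ref{inverse}, $T$ is orthoscalar with character $\theta$, and the linear span $JH$ is dense in $H$.} These hypotheses are preserved by duality. A vector in a finite direct sum of the spaces $H_i$ will be called \emph{good} if all its components lie in $JH$. Good vectors are dense.

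Let $G$ be a module with a graded basis. Denote by $\alpha_G$ the matrix over $\Lambda$ such that $\alpha_G(V)$ sends a graded map $\varphi:G\to V$ to $(V_a\varphi-\varphi G_a)_a$. Its columns correspond to the basis vectors of $G$, and its rows are defining relations for $G$. Dually, let $\beta_G$ be the transpose of $\alpha_{G^*}$, where $G^*$ is the dual right module. The columns of $\beta_G$ are defining relations for $G^*$.

If $G$ is slope-stable, write $G_a=\gamma S_a\gamma^{-1}$, where $\gamma$ is graded and $S$ is orthoscalar for the standard inner product. Put $\rho(G)=\|\gamma\|\,\|\gamma^{-1}\|$. This is well defined, by the uniqueness of the inner product.

\begin{lem}\label{hardy}
Let $G$ be slope-stable with $\dim G\le D$.
\begin{enumerate}
\item If $G$ has slope $\ge0$, then $\alpha_G(T)$ is injective, and every good vector lies in the range of $\alpha_G(T)^*$.
\item If $G$ has slope $\le0$, then every good vector $v$ equals $\beta_G(T)v'$ for some $v'$ with $\|v'\|\le c(v)\rho(G)$. The constant $c(v)$ is the same for all $G$ of a given dimension vector.
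\item The function $\rho$ is continuous and semialgebraic on the set of slope-stable points of a representation variety.
\end{enumerate}
\end{lem}

\begin{proof}
(a) First let $G=S$ be orthoscalar, with character $\theta-\varepsilon\mathbf 1$ and $\varepsilon\ge0$. Slopes are bounded, so the norms $\|S_a\|$ are bounded by Lemma \ref{basic}(b). For $j\in J$ we have $j(S)=0$. Lemma \ref{boch} and the Leibniz rule give
$$
 \|j(T)\varphi\|_2=\|j(T)\varphi-\varphi j(S)\|_2\le c(j)\,\|\alpha_S(T)\varphi\| .
$$
Since $J=J^*$, every good vector $w$ satisfies $|\langle\varphi,w\rangle|\le c(w)\|\alpha_S(T)\varphi\|$. For general $G$, a change of basis yields
$$
 |\langle\varphi,w\rangle|\le c(w)\rho(G)\,\|\alpha_G(T)\varphi\| .
$$
By density, $\alpha_G(T)$ is injective. By the Riesz theorem, $w=\alpha_G(T)^*w'$ with $\|w'\|\le c(w)\rho(G)$. Assertion (b) is the dual of this.

(c) The function is semialgebraic by the Tarski--Seidenberg theorem. Let $G_k\to G$, and write $G_k=\gamma_kS_k\gamma_k^{-1}$ with $\|\gamma_k\|=1$. Every subsequence has a further subsequence along which $\gamma_k\to\gamma\ne0$ and $S_k\to S$. Then $S$ is orthoscalar, and $\gamma:S\to G$ is a nonzero homomorphism from a semistable module to a stable one of the same slope and dimension. Hence $\gamma$ is invertible and $\rho(G_k)\to\rho(G)$.
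\end{proof}

Now regard $\lambda$ as an indeterminate, and let $\Omega$ be an algebraic closure of $\C(\lambda)$. An \emph{algebraic operator} is a finite sum $\sum\omega_kX_k$ with $\omega_k\in\Omega$ and bounded operators $X_k$. Here the tensor product over $\C$ is the algebraic one. A matrix $h$ over $\Lambda_\Omega=\Lambda\otimes\Omega$ gives an algebraic operator $h(T)$.

Any finite set of elements of $\Omega$, together with $\lambda$, consists of regular functions on some smooth irreducible affine curve $Y$. So algebraic operators and $\Lambda_\Omega$-modules can be evaluated at points $y\in Y$. Slope-stability is a Zariski open condition defined over $\C$. Hence it is preserved by extension of scalars to $\Omega$ and by evaluation at almost all $y$.

The next lemma is a Liouville argument for a local resolvent. It is modelled on the proof that the ranges of $N-\lambda$ have zero intersection for a normal operator $N$ (see \cite{Pu}).

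\begin{lem}\label{key}
Let $G$ and $G'$ be slope-stable $\Lambda_\Omega$-modules of dimension $\le D$, with slopes $\ge0$ and $\le0$ respectively. Suppose that $G$ is not isomorphic to $S\otimes\Omega$ for any $\Lambda$-module $S$. Put $\alpha=\alpha_G(T)$ and $\beta=\beta_{G'}(T)$. If algebraic operators $X,X'$ satisfy $X\beta=\alpha X'$, then $X=\alpha U$ for an algebraic operator $U$.
\end{lem}

\begin{proof}
Choose $Y$, closed in an affine space, so that all the data are regular on $Y$ and all $G_y,G'_y$ are slope-stable. By Lemma \ref{hardy}(c) and \cite[Proposition 2.6.2]{BCR}, $\rho(G'_y)$ grows at most polynomially in $|y|$.

Let $v$ be a good vector in the domain of $X$. Write $v=\beta_yv'(y)$ as in Lemma \ref{hardy}(b), and put $u(y)=X'_yv'(y)$. Then
\begin{equation}\label{growth}
 \alpha_yu(y)=X_yv,\qquad \|u(y)\|\le c'(v)(1+|y|)^N,
\end{equation}
where $N$ does not depend on $v$. Since $\alpha_y$ is injective, $u(y)$ is uniquely determined and depends linearly on $v$.

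We show that $u$ is weakly holomorphic. Let $w$ be a good vector and $z\in Y$. By Lemma \ref{hardy}(a), $w=\alpha_z^*w'$, and so
$$
 \langle u(y)-u(z),w\rangle
 =\big\langle(\alpha_z-\alpha_y)u(y)+(X_y-X_z)v,\;w'\big\rangle .
$$
The right side tends to $0$ as $y\to z$. As $u$ is locally bounded and good vectors are dense, $u$ is weakly continuous. Now divide the same identity by a local coordinate vanishing at $z$. The right side has a limit, so $\langle u(y),w\rangle$ is holomorphic on $Y$. By local boundedness this holds for every vector $w$.

Holomorphic functions on $Y$ of growth $O((1+|y|)^N)$ have poles of bounded order at the punctures. They therefore form a finite-dimensional space $\mathcal L\subset\Omega$. Let $\omega_1,\dots,\omega_s$ be a basis of $\mathcal L$. By \eqref{growth},
$$u=\sum_l\omega_l\,u_l(v),\qquad \alpha u=Xv,$$
where the vectors $u_l(v)$ depend linearly on $v$.

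It remains to show that the maps $u_l$ are bounded. Expand both sides of $\alpha u=Xv$ in a $\C$-basis of $\Omega$. We get a finite system
$$h(T)\big(u_1(v),\dots,u_s(v)\big)=\widehat Xv,$$
where $h$ is a matrix over $\Lambda$ and $\widehat X$ is a bounded operator. For any module $C$, the kernel of $h(C)$ embeds in $\Hom(G,C\otimes\Omega)$.

If $C\in\FF_\theta$, this space is zero. Indeed, $C$ is filtered by slope-stable modules $S$ of slope $\le0$, and a nonzero map $G\to S\otimes\Omega$ would be an isomorphism. By Lemma \ref{closed}, $h(T)$ is bounded below. So the $u_l$ extend to bounded operators, and $U=\sum\omega_lu_l$ is as required.
\end{proof}

\begin{lem}\label{inverse}
The algebraic operator $F=f_\lambda(T)$ has an algebraic inverse.
\end{lem}

\begin{proof}
By duality it suffices to find a left inverse. The proof of Lemma \ref{pencil}(a) is valid over $\Omega$. So the $\Lambda_\Omega$-modules $M_\lambda$ and $N_\lambda$ have filtrations with slope-stable factors of dimension $\le D$, of slopes $\ge0$ and $\le0$ respectively.

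Lift the first filtration to a chain
$$R_0\subset R_1\subset\dots\subset R_t=\bigoplus_{\rm columns}\Lambda_\Omega e_i,$$
where $R_0$ is generated by the rows of $f_\lambda$. The rows $r\in R_t$ such that $r(T)=ZF$ for some algebraic operator $Z$ form a submodule containing $R_0$. We prove by induction that it contains every $R_l$. For $l=t$, the rows of the identity matrix then give a left inverse of $F$.

Put $G=R_l/R_{l-1}$ and $\alpha=\alpha_G(T)$. Let $m$ be a matrix whose rows lift a graded basis of $G$. The rows of $\alpha_Gm$ lie in $R_{l-1}$, so by induction
\begin{equation}\label{step}
 \alpha\,m(T)=XF
\end{equation}
for an algebraic operator $X$. It suffices to show that $X=\alpha Z$ with $Z$ algebraic. Indeed, then $m(T)=ZF$, because $\alpha_y$ is injective for almost all $y$. There are two cases.

a) Let $G\cong S\otimes\Omega$. Choose the basis in $S$, so that $\alpha$ is an ordinary bounded operator. Write
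$$X=\sum_k\omega_kX_k,\qquad \omega_kf_\lambda=\sum_p\omega'_ph_{kp}.$$
Here each of the families $(\omega_k)$, $(\omega'_p)$ is linearly independent over $\C$, and the $h_{kp}$ are matrices over $\Lambda$. Comparing coefficients in \eqref{step}, we see that the range of each operator $\sum_kX_kh_{kp}(T)$ lies in the range of $\alpha$.

Consider the block matrix $h=(h_{kp})$, and let $B\in\TT_\theta$. If a functional $(\xi_k)$ annihilates the range of $h(B)$, then $\sum\omega_k\xi_k$ annihilates the range of $f_\lambda(B\otimes\Omega)$. It is then zero, by Lemma \ref{pencil}(b). So $h(B)$ is surjective, and by Lemma \ref{closed} so is $h(T)$. Hence the range of each $X_k$ lies in the range of $\alpha$. By the closed graph theorem, $X_k=\alpha Z_k$ with $Z_k$ bounded.

b) Let $G$ not be of this form. Dualize the filtration of $N_\lambda$ and lift it to a chain of right modules
$$P_0\subset P_1\subset\dots\subset P_s=\bigoplus_{\rm rows}e_j\Lambda_\Omega,$$
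where $P_0$ is generated by the columns of $f_\lambda$. The columns $\ell\in P_s$ such that $X\ell(T)=\alpha U$ for some algebraic $U$ form a submodule. It contains $P_0$, by \eqref{step}.

Suppose that it contains $P_{k-1}$. We have $P_k/P_{k-1}=G'^{\,*}$, with $G'$ slope-stable of slope $\le0$. Let $\ell$ be a matrix whose columns lift a graded basis of $G'^{\,*}$. The columns of $\ell\beta_{G'}$ lie in $P_{k-1}$, so
$$X\ell(T)\,\beta_{G'}(T)=\alpha X'$$
for an algebraic $X'$. Lemma \ref{key} gives $X\ell(T)=\alpha U$. So the submodule contains $P_k$, and by induction it equals $P_s$. Taking the columns of the identity matrix, we get $X=\alpha Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
a) Let $T$ be the orthogonal sum of one copy of each irreducible representation with character $\theta$ and dimension $>D$, finite or infinite. It exists by Lemma \ref{basic}(b).

By the Amitsur--Levitzki theorem, $J$ contains all values of the standard polynomial of degree $2D$. This multilinear polynomial does not vanish on a strongly dense algebra of operators on a space of dimension $>D$. So $J$ acts nontrivially on each summand of $T$. By irreducibility, $JH$ is dense in $H$.

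Evaluate the inverse from Lemma \ref{inverse} at the points of a curve $Y$. This shows that $H$ satisfies the hypothesis of Lemma \ref{K}. The resulting finite-dimensional algebra $K$ preserves each summand of $T$. For a nonzero vector $v$ in a summand, $Kv$ is reducing by Lemma \ref{basic}(a), so it is the whole summand.

Thus the summands are finite-dimensional simple $K$-modules. They are pairwise non-isomorphic over $\Lambda$, so there are finitely many of them. This proves that all irreducible representations have bounded finite dimension.

b) Let $\Delta$ be the finite set of $\lambda\in\C$ with $M_\lambda\notin\TT_\theta$. For a $\theta$-stable module $S$, Lemma \ref{pencil}(b) shows that $f_\lambda(S)$ is square and that $\det f_\lambda(S)$ is a nonzero polynomial. By a), the size of this matrix is bounded by some $N$.

Suppose that the polynomial has a root $\lambda\notin\Delta$. Then there is a nonzero map $M_\lambda\to S$, and it is surjective by stability. If $S_1,\dots,S_t$ are distinct stable quotients of $M_\lambda$, the image of $M_\lambda$ in $\bigoplus S_i$ is semistable and projects onto each summand. It is therefore the whole sum, and $t\le D$.

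Let $V$ be the algebraic direct sum of the remaining stable modules $S$, and put $q(\lambda)=\prod_{\delta\in\Delta}(\lambda-\delta)^N$. For each such $S$, the matrix $q(\lambda)f_\lambda(S)^{-1}$ is polynomial in $\lambda$, of degree bounded independently of $S$. So Lemma \ref{K} applies to $V$. By stability, the summands of $V$ are simple modules over the resulting algebra $K$. Hence there are finitely many of them.

c) If $\theta$ is not rigid, then a) and Theorem \ref{T1} show that some dimension vector has infinitely many stable modules. Their moduli variety \cite{Ki} then has positive dimension.
\end{proof}

\section{The second Brauer--Thrall theorem for orthoscalar representations}

Every irreducible representation of $\A_\theta$ acts on a separable space. Its \emph{dimension vector} is $(\dim H_i)\in\{0,1,2,\dots,\aleph_0\}^n$.

\begin{thm}\label{T3}
If $\Lambda$ is not orthoscalarly finite, then it has a continuum of inequivalent irreducible orthoscalar representations with the same character and the same dimension vector.
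\end{thm}

For the proof we need a source of infinite-dimensional representations.

\begin{lem}\label{factor}
Let $\theta$ be a weight that is not rigid. Suppose that there is a rigid weight $g$ such that every $\theta$-stable module is $g$-stable. Then some orthoscalar representation with character $\theta$ generates a factor of type $\mathrm{II}_1$.
\end{lem}

\begin{proof}
Take $x_k$ and $C_k$ from Lemma \ref{seq}, make $C_k$ orthoscalar, and put $d_k=\dim C_k$. A nonzero quotient of a $\theta$-stable module has $\theta\ge0$, hence $x_k>0$. Therefore
\begin{equation}\label{zero}
 \Hom(S,C_k)=0\quad\text{for every $\theta$-stable module }S.
\end{equation}

Pass to a subsequence along which the normalized traces on $C_k$ of all $*$-polynomials converge. The limit is a tracial state $\tau$ on $\A_\theta$.

Suppose that $\A_\theta$ has no factor representation of type $\mathrm{II}_1$. Then every extreme tracial state is the normalized trace of a $\theta$-stable module. By the hypothesis and (F1), there are at most $n$ such modules. So $\tau$ is a convex combination of their normalized traces.

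Let $h$ be a matrix that is injective on all $\theta$-stable modules $S$. Choose a continuous function $\chi\ge0$ with $\chi(0)=1$ that vanishes on the spectra of all $h(S)^*h(S)$. Then
\begin{equation}\label{small}
 \dim\ker h(C_k)\le\tr\chi\big(h(C_k)^*h(C_k)\big)=o(d_k).
\end{equation}
The same holds for surjective $h$ and cokernels.

Let $f$ be the matrix corresponding to $g$ in (F1). It is invertible on all $\theta$-stable modules, so $\Hom(M_f,C_k)$ and $\Hom(C_k,N_f)$ have dimension $o(d_k)$. Let $C_k'$ be the sum of the images of all maps $M_f\to C_k$. Let $C_k''$ be the intersection of the kernels of all maps $C_k\to N_f$. Since $\Hom(M_f,N_f)=0$, we have $C'_k\subset C''_k$. The module $W_k=C''_k/C'_k$ has dimension $d_k-o(d_k)$.

The map $f(C'_k)$ is surjective, because $E(f,f)=0$, and it has the same kernel as $f(C_k)$. By the snake lemma, $f(C_k/C'_k)$ is injective, and hence so is $f(W_k)$. Dually, $f(W_k)$ is surjective. So $W_k$ is $g$-semistable.

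Over a finite-dimensional algebra, the length of a module is at most a constant times the length of its socle. By (F1), there are therefore a $g$-stable module $S'$ and $c>0$ such that $\dim\Hom(S',W_k)\ge cd_k$ along a subsequence. The snake lemma for $\alpha_{S'}$ gives
$$\dim\Hom(S',C_k)\ge cd_k-o(d_k).$$
By \eqref{small} with $h=\alpha_{S'}$, there is a nonzero map from $S'$ to some $\theta$-stable module $S$. Both modules are $g$-stable, so $S'\cong S$. This contradicts \eqref{zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
a) Suppose that some integral weight is not rigid. By \cite[Theorem A]{MP}, there are an integral weight $\theta$ and a dimension vector with infinitely many $\theta$-stable modules. Their moduli variety has positive dimension, which gives the required continuum.

b) Suppose that all integral weights are rigid. By Corollary \ref{C1} and (F3), some real weight $\theta$ is not rigid. By \eqref{near}, the members of any finite set of $\theta$-stable modules are stable for a common integral weight. By (F1), such a set has at most $n$ elements. So there are finitely many $\theta$-stable modules, and they are all stable for one rigid weight $g$.

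By Lemma \ref{factor}, the separable algebra $\A_\theta$ is not of type I. By Glimm's theorem \cite{Gl}, it has a continuum of inequivalent irreducible representations. There are only countably many dimension vectors, so a continuum of these representations have the same one.
\end{proof}

\begin{cor}\label{C2}
Suppose that the coordinates of $\theta$ are linearly independent over $\mathbb Q$ and that $\theta$ lies in no chamber. Then $\A_\theta$ has a factor representation of type $\mathrm{II}_1$. In particular, if all irreducible orthoscalar representations of $\Lambda$ are finite-dimensional, then the $g$-vector fan is dense in $\R^n$.
\end{cor}

\begin{proof}
Such a $\theta$ has no stable modules and lies in no rational cone of dimension $<n$. So it is not rigid, and Lemma \ref{factor} applies with $g=0$. If the fan is not dense, its complement contains such a $\theta$.
\end{proof}

\begin{rem}
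For quivers without relations, finite type in Hilbert spaces coincides with finite type in linear spaces. With relations the two notions differ. For example, every local algebra is $\tau$-tilting finite, hence orthoscalarly finite, although it may be wild.

Two questions are left open. First, we do not prove the converse of Theorem \ref{T2} for every character; Lemma \ref{factor} and Corollary \ref{C2} are partial results in this direction. Second, we do not prove that the dimension vector in Theorem \ref{T3} can always be chosen finite. That is the stable second brick-Brauer--Thrall conjecture (see \cite{Pf,MP}). Case b) of the proof shows that a counterexample to it would have an orthoscalar factor representation of type $\mathrm{II}_1$ at every weight outside its fan.
\end{rem}

\begin{thebibliography}{99}

\bibitem{KR} S.A. Kruglyak, A.V. Roiter, \emph{Locally scalar graph representations in the category of Hilbert spaces}, Funct. Anal. Appl. \textbf{39} (2005), 91--105.

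\bibitem{RKN} A.V. Roiter, S.A. Kruglyak, L.A. Nazarova, \emph{Orthoscalar representations of quivers on the category of Hilberts spaces. II}, arXiv:0901.2296.

\bibitem{Os} V. Ostrovskyi, \emph{On $*$-representations of a certain class of algebras related to a graph}, arXiv:math/0506505; \emph{Special characters on star graphs and representations of $*$-algebras}, arXiv:math/0509240.

\bibitem{AOS} S. Albeverio, V. Ostrovskyi, Yu. Samoilenko, \emph{On functions on graphs and representations of a certain class of $*$-algebras}, J. Algebra \textbf{308} (2007).

\bibitem{Ki} A.D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{WY} T. Weist, K. Yusenko, \emph{Unitarizable representations of quivers}, arXiv:1012.5777.

\bibitem{BST} T. Br\"ustle, D. Smith, H. Treffinger, \emph{Wall and chamber structure for finite-dimensional algebras}, Adv. Math. \textbf{354} (2019); arXiv:1805.01880.

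\bibitem{As} S. Asai, \emph{The wall-chamber structures of the real Grothendieck groups}, Adv. Math. \textbf{381} (2021); arXiv:1905.02180.

\bibitem{HKKP} F. Haiden, L. Katzarkov, M. Kontsevich, P. Pandit, \emph{Towards categorical K\"ahler geometry}, arXiv:2609.00978.

\bibitem{MP} K. Mousavand, C. Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem{AG} L. \'Alvarez-C\'onsul, O. Garc\'ia-Prada, \emph{Hitchin--Kobayashi correspondence, quivers, and vortices}, Comm. Math. Phys. \textbf{238} (2003), 1--33.

\bibitem{DF} H. Derksen, J. Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015), 210--237.

\bibitem{Ja} G. Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. (2015).

\bibitem{DIJ} L. Demonet, O. Iyama, G. Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019).

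\bibitem{SV} A. Schofield, M. Van den Bergh, \emph{Semi-invariants of quivers for arbitrary dimension vectors}, Indag. Math. \textbf{12} (2001), 125--138.

\bibitem{AI} S. Asai, O. Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, arXiv:2112.14908.

\bibitem{PY} P.-G. Plamondon, T. Yurikusa, \emph{Tame algebras have dense $g$-vector fans} (with an appendix by B. Keller), Int. Math. Res. Not. (2023).

\bibitem{Pf} C. Pfeifer, \emph{Remarks on $\tau$-tilted versions of the second Brauer--Thrall conjecture}, arXiv:2308.09576.

\bibitem{Pu} C.R. Putnam, \emph{Ranges of normal and subnormal operators}, Michigan Math. J. \textbf{18} (1971), 33--36.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Gl} J. Glimm, \emph{Type I $C^*$-algebras}, Ann. of Math. \textbf{73} (1961), 572--612.

\end{thebibliography}

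\end{document}
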